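# Uniform approximate Nash equilibria in mean field games: no truncation and optimal rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Djete and Touzi study games with $\mathcal W_p$-Lipschitz interaction. They bound the deviation gain from a mean field equilibrium uniformly over the players who start in a ball of radius $n^\delta$, $\delta<1/p$, without a rate. We show that the exact range of validity of the mean field strategy is $o(n^{1/p})$. We then remove the truncation, in continuous time and in one period: every mean field equilibrium can be corrected, on an event of vanishing probability, to an approximate Nash equilibrium that is uniform over all initial states. Finally, in continuous time we construct decentralized uniform $\varepsilon_n$-Nash equilibria with $\varepsilon_n$ of order $n^{-\min(1/(2p),\,1/p-1/q)}$ under a $q$-th moment, up to a logarithm that disappears for control-affine drifts. This exponent is optimal and independent of the dimension. No differentiability or monotonicity is needed.

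## 1. Setting and results

### 1.1 The continuous-time model

We use the model of Djete and Touzi [DT]. Fix $p\ge1$, $n\ge2$ and $\mu_0\in\mathcal P_p(\mathbb R^d)$. The players have i.i.d. data $\zeta_j=(X_0^j,\xi^j,W^j)$ with independent components: $X^j_0\sim\mu_0$, $\xi^j$ is uniform on $[0,1]$, and $W^j$ is a Brownian motion.

A *strategy* is a Borel map $\beta(t,\zeta_1,\dots,\zeta_n)$ into a compact metric space $A$ that uses the Brownian paths only up to time $t$. A strategy of player $j$ is *decentralized* if it depends only on $(t,\zeta_j)$. Given controls $u^j$, the states solve
$$dX^j_t=b(t,X^j_0,X^j_t,\mu^n_t,u^j_t)\,dt+dW^j_t,\qquad \mu^n_t=\frac1n\sum_{l=1}^n\delta_{(X^l_0,X^l_t)} .$$
Player $j$ maximizes $U(\mathcal L(X^j_T\mid X^j_0))$. We assume:

**(H1)** The drift $b$ is Borel and continuous in $a$, with $|b|\le L$ and
$$|b(t,z,m,a)-b(t,z',m',a)|\le L\big(|z-z'|+\mathcal W_p(m,m')\big),\qquad z,z'\in\mathbb R^{2d}.$$

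**(H2)** $|U(\nu)-U(\nu')|\le\omega(\mathcal W_p(\nu,\nu'))$, where $\omega$ is finite and nondecreasing and $\omega(0+)=0$.

Let $\Lambda_n(x;\beta,\alpha)$ be the law of $X^1_T$ when $X^1_0=x$, player 1 uses $\beta$, and the others use the decentralized strategy $\alpha$. Put $J_n=U(\Lambda_n)$ and
$$D_n[\alpha](x)=\operatorname*{ess\,sup}_\beta J_n(x;\beta,\alpha)-J_n(x;\alpha,\alpha),$$
where $\beta$ ranges over all strategies. Write $\|\cdot\|_\infty$ for the norm of $L^\infty(\mu_0)$.

A profile is a *uniform $\varepsilon$-Nash equilibrium* if every player's deviation gain is at most $\varepsilon$ in this norm. For a symmetric decentralized profile this means $\|D_n[\alpha]\|_\infty\le\varepsilon$. It is the untruncated notion $(\mathrm{NE}_\varepsilon)$ of [DT].

For a deterministic flow $m$ and a decentralized $\gamma$, let $J(x;\gamma,m)$ be the reward when $m$ replaces $\mu^n$. A *mean field equilibrium* (MFE) is a pair $(\hat\mu,\hat\alpha)$, with $\hat\alpha$ decentralized, such that:

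- $\hat\mu_t=\mathcal L(X_0,X_t)$ when $\hat\alpha$ is played against $\hat\mu$;
- for every decentralized $\gamma$, we have $J(x;\gamma,\hat\mu)\le V(x):=J(x;\hat\alpha,\hat\mu)$ for $\mu_0$-a.e. $x$.

Section 7 checks that the equilibria of [DT] are MFE in this sense, and that the variables $\xi^j$ can be eliminated.

### 1.2 Previous results

To my knowledge, the best result that is uniform over unbounded initial states is that of [DT]. It states that $D_n[\hat\alpha]$ and $|J_n(\cdot;\hat\alpha,\hat\alpha)-V|$ tend to zero uniformly on $\{|x|\le n^\delta\}$ for each $\delta<1/p$. It assumes a moment of order $q>p$ and a bounded, concave, continuous $U$. A one-period version is given for $p\le2$. There is no rate, and the untruncated conclusion is obtained only for data that are Lipschitz in a bounded transport distance (their case $p=0$).

For gains *averaged* over the initial state, rates are classical [HMC, CD1]. For general Wasserstein-Lipschitz interaction, the known rate [CD2, Ch. 6] is that of the empirical measure [FG], whose exponent decays with the dimension. The rate $n^{-1/2}$ is known under further structure, such as interaction linear in the measure [HMC] or a finite state space [CF, YGH].

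Decentralized and full-information solutions are compared in [JL] for smooth control problems, and in [CJR] for $C^2$ semi-monotone games. Uniformity over a compact set of player labels is studied in [LS].

### 1.3 New results

Let $\pi(R)=\mu_0(|x|>R)$, and let $\|\cdot\|_r$ denote the norm of $L^r(\mathbb P)$ for $r<\infty$. Let $\nu^{(k)}$ be the empirical measure of $k$ independent samples from $\nu$. Let $\mathcal K$ be the set of laws of $(X_0,X_0+W_t+B)$, where $t\le T$ and $B$ is any random vector with $|B|\le LT$. Set
$$r_n=\sup_{\nu\in\mathcal K}\|\mathcal W_p(\nu^{(n-1)},\nu)\|_p .$$

Then $r_n\to0$. Indeed, the function under the supremum tends to zero pointwise and is 2-Lipschitz in $\nu$ (couple the samples optimally), and $\mathcal K$ is relatively compact in $\mathcal P_p$. If $d>p$ and $\mu_0$ has a moment of order greater than $2p$, then $r_n=O(n^{-1/(2d)})$ by [FG, Thm 1].

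Constants $C$ never depend on $n$, $x$, $R$ or the strategies. In Theorems 1 and 2 they depend on $\mu_0$ only through a bound on the assumed moment.

**Theorem 1 (no truncation).** *Assume (H1) and (H2), and let $(\hat\mu,\hat\alpha)$ be any MFE.*

*(a) Put $e_n(x)=C\big(r_n+(1+|x|)n^{-1/p}\big)$. For a.e. $x$,*
$$D_n[\hat\alpha](x)\le2\omega(e_n(x)),\qquad |J_n(x;\hat\alpha,\hat\alpha)-V(x)|\le\omega(e_n(x)).$$

*(b) For all $R\ge1$ and $\epsilon>0$ there is a decentralized $\alpha$, equal to $\hat\alpha$ when $|X_0|\le R$, such that*
$$\|D_n[\alpha]\|_\infty\le4\,\omega\Big(C\big(r_n+Rn^{-1/p}+\pi(R)^{1/p}\big)\Big)+\epsilon .$$

Since $\mu_0\in\mathcal P_p$, we have $n\pi(cn^{1/p})\to0$ for each $c>0$. We may therefore choose $R_n\to\infty$ with $R_n=o(n^{1/p})$ and $n\pi(R_n)\to0$. Part (b) then gives uniform $o(1)$-Nash equilibria in which, with probability tending to one, *all $n$ players* use $\hat\alpha$.

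**Theorem 2 (dimension-free rate).** *Assume (H1) and (H2). Suppose also that:*

- *$U$ is quasi-concave;*
- *$\mu_0\in\mathcal P_q$ with $p<q\le2p$;*
- *$A\subset\mathbb R^{d'}$, and $b$ is Hölder continuous in $a$, uniformly in the other variables.*

*Then for every $n\ge2$ and $\epsilon>0$ there is a decentralized $\alpha$ with*
$$\|D_n[\alpha]\|_\infty\le\omega\Big(C\big(\tfrac{\log n}{n}\big)^{\frac1p-\frac1q}\Big)+\epsilon .$$
*If $b=b_0+\sum_{l=1}^{d'}a_lb_l$, where each $b_l(t,z,m)$ satisfies (H1), then $\log n$ can be replaced by $1$.*

For example, a $\mathcal W_1$-Lipschitz control-affine game with a Lipschitz concave reward and a second moment has decentralized uniform $O(n^{-1/2})$-Nash equilibria in every dimension.

We also treat the **one-period model** of [DT]. There $A$ is a Polish space with a bounded metric, and $W^j$ is replaced by a real random variable $\eta^j\in L^p$. Each action $a_j$ is a Borel function of $(X^l_0,\xi^l)_{l\le n}$, and
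$$X^j_1=F(X^j_0,\eta^j,\mu^n,a_j),\qquad \mu^n=\frac1n\sum_l\delta_{(X^l_0,X^l_1,a_l)} .$$
Rewards, gains and MFE are defined as above, with $\hat\mu=\mathcal L(X_0,X_1,\hat\alpha(X_0,\xi))$. We assume that $F$ is Borel and that, for a Borel function $c$ with values in $[0,1)$,
$$|F(x,e,m,a)|\le L(1+|x|+|e|),\qquad |F(x,e,m,a)-F(x,e,m',a)|\le c(x,a,e)\,\mathcal W_p(m,m'). \tag{F}$$

**Theorem 3 (one period).** *Assume (F) and (H2). Let $(\hat\mu,\hat\alpha)$ be any MFE, and let $R_n\to\infty$ with $R_n=o(n^{1/p})$.*

*(a) When all players use $\hat\alpha$, the deviation gain and the gap between the reward and $V$ tend to zero, essentially uniformly on $\{|x|\le R_n\}$.*

*(b) There are uniform $o(1)$-Nash equilibria in which every player with $|X^j_0|\le R_n$ uses $\hat\alpha$.*

Besides removing the truncation, this drops the conditions $p\le2$ and $\mathbb E[(1-c(X_0,\hat\alpha,\eta)^p)^{-1}]<\infty$ of [DT]. In (b), the remaining players may use all the information that the model allows. We consider only i.i.d. initial states, whereas the one-period statement of [DT] is formulated for convergent empirical measures.

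**Theorem 4 (sharpness).** *For every $p\ge1$ there are control-affine games, satisfying (H1) and the assumptions of [DT], with the following properties. In (a)–(c), $U$ is linear, bounded and 1-Lipschitz.*

*(a) In each dimension $d$ there is a game, with $\mu_0$ having all moments, in which an MFE exists and every MFE satisfies*
$$\liminf_n\big\|D_n[\hat\alpha]\mathbf 1_{\{|x|\le cn^{1/p}\}}\big\|_\infty>0\quad\text{for every }c>0 .$$
*If $d\ge2$, then also $\|D_n[\hat\alpha]\mathbf 1_{\{|x|\le2\log n\}}\|_\infty\ge c_d\,n^{-1/(d-1)}$ for large $n$, with $c_d>0$.*

*(b) There is a game with a two-point law $\mu_0$ in which, for some $c>0$ and all large $n$, no decentralized profile is a uniform $cn^{-1/(2p)}$-Nash equilibrium.*

*(c) For each $q>p$ there is a sequence of games, with uniformly bounded $L$ and $q$-th moments, such that for some $c>0$ and all large $n$, the $n$-th game with $n$ players has no decentralized uniform $cn^{1/q-1/p}$-Nash equilibrium.*

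*(d) There is a game with $U$ bounded, concave and continuous, and an MFE, such that $D_n[\hat\alpha]\ge\frac12$ at an atom of $\mu_0$ of norm $O(\log n)$, for all $n\ge2$.*

*Parts (a) and (d) also hold in the one-period model.*

By (a), the radius $o(n^{1/p})$ is exact, so a correction as in Theorem 1(b) is necessary. Moreover, in high dimension no MFE of that game attains the rate of Theorem 2, even on a logarithmic ball. By (b) and (c), the exponent in Theorem 2 is optimal, and moments beyond $2p$ do not help.

By (d), the uniform continuity in (H2) cannot be weakened to continuity. It is needed in the theorems of [DT] as well. Their proofs use it when passing from closeness of laws to closeness of rewards on expanding balls.

## 2. Preliminaries

Write $|w|_*=\sup_{t\le T}|w_t|$. A *flow* is an element of $C([0,T];\mathcal P_p(\mathbb R^{2d}))$. An *input* is a triple $\theta=(x,w,u)$ of an initial state, a continuous path starting at $0$, and a control path. For an input $\theta$ and a flow $m$, let $Y(\theta,m)$ solve
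$$Y_t=x+\int_0^tb(s,x,Y_s,m_s,u_s)\,ds+w_t .$$
Then $|Y_t-x-w_t|\le LT$. For $Y=Y(\theta,m)$ and $Y'=Y(\theta,m')$, Gronwall's lemma gives
$$|Y_t-Y_t'|\le C\int_0^t\big|b(s,x,Y_s,m_s,u_s)-b(s,x,Y_s,m'_s,u_s)\big|\,ds\le C\int_0^t\mathcal W_p(m_s,m'_s)\,ds. \tag{1}$$

For $\boldsymbol\theta=(\theta_1,\dots,\theta_n)$, put
$$\mathcal E_t(\boldsymbol\theta,m)=\frac1n\sum_j\delta_{(x_j,Y_t(\theta_j,m))}.$$
The $n$-player system with these inputs is an integral equation with Lipschitz coefficients, so it has a unique solution. Its empirical flow $\mu(\boldsymbol\theta)$ satisfies $\mu(\boldsymbol\theta)=\mathcal E(\boldsymbol\theta,\mu(\boldsymbol\theta))$, and $X^j=Y(\theta_j,\mu(\boldsymbol\theta))$.

**Lemma 5.** *For any flow $m$, put $f(t)=\mathcal W_p(\mathcal E_t(\boldsymbol\theta,m),m_t)$. Then*
$$\mathcal W_p(\mu_t(\boldsymbol\theta),m_t)\le f(t)+C\int_0^tf(s)\,ds. \tag{2}$$
*For any $\boldsymbol\theta$ and $\boldsymbol\theta'$,*
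$$\sup_t\mathcal W_p(\mu_t(\boldsymbol\theta),\mu_t(\boldsymbol\theta'))^p\le\frac Cn\sum_{j:\,\theta_j\ne\theta'_j}\big(1+|x_j-x'_j|+|w_j-w'_j|_*\big)^p. \tag{3}$$
*If the decentralized strategies $\alpha,\alpha'$ agree when $|X_0|\le R$, then for all $x$ and $\beta$,*
$$|J_n(x;\beta,\alpha)-J_n(x;\beta,\alpha')|\le\omega\big(C\pi(R)^{1/p}\big). \tag{4}$$

*Proof.* Let $g(t)$ be the left side of (2). The triangle inequality and (1) give $g(t)\le f(t)+C\int_0^tg$, and Gronwall's lemma gives (2).

For (3), take $m=\mu(\boldsymbol\theta')=\mathcal E(\boldsymbol\theta',m)$ in (2). The $j$-th atoms of $\mathcal E_t(\boldsymbol\theta,m)$ and $\mathcal E_t(\boldsymbol\theta',m)$ coincide if $\theta_j=\theta_j'$. Otherwise they are at distance at most $2|x_j-x_j'|+|w_j-w_j'|_*+2LT$.

For (4), run both systems with the same data. The inputs differ only in the controls of the opponents with $|X^j_0|>R$. The right side of (3) therefore has expectation at most $C\pi(R)$. Conclude with (1) and (H2). ∎

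We use two elementary devices.

**Simulation.** There is a Borel map sending the uniform law on $[0,1]$ to the law of $(\xi^1,\zeta_2,\dots,\zeta_n)$. Given a strategy $\beta$ of player 1, let $\beta^\circ$ be the decentralized strategy that generates these variables from $\xi^1$ by this map and feeds them to $\beta$. For each $x$, the input $\theta_1$ has the same law under $\beta^\circ$ as under $\beta$. Under $\beta^\circ$ it is independent of the opponents' data.

**Pasting.** Let $K(x,\gamma)$ be a reward that is Borel in $x$ and depends on $\gamma$ only through its restriction to the initial state $x$. Assume $\sup_\gamma K(x,\gamma)<\infty$ for each $x$. This holds in all our applications by (H2), because for fixed $x$ the attainable laws form a $\mathcal W_p$-bounded set.

The essential supremum over $\gamma$ is the supremum over some sequence $(\gamma_k)$. At $x$, play the first $\gamma_k$ that comes within $\epsilon$ of that supremum. This defines an *$\epsilon$-best response* $\gamma^*$: for every $\gamma$, we have $K(x,\gamma^*)\ge K(x,\gamma)-\epsilon$ for a.e. $x$. The construction works within the class of all strategies and within the class of decentralized ones.

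## 3. Proof of Theorem 1

A player who starts at distance $n^{1/p}$ or more moves the empirical measure by a macroscopic amount. Her control and noise, however, move it by only $O(n^{-1/p})$. She should therefore optimize against a flow that contains her own initial mass.

Let $\hat\theta$ be the random input of a player who uses $\hat\alpha$. Put $\nu_t[m]=\mathcal L(X_0,Y_t(\hat\theta,m))$, which belongs to $\mathcal K$. Then $\hat\mu=\nu[\hat\mu]$. For each $x$, define the flow $m^x$ by
$$m^x_t=\tfrac1n\delta_{(x,x)}+\big(1-\tfrac1n\big)\nu_t[m^x].$$
By (1) and the joint convexity of $\mathcal W_p^p$, the right side is a contraction for the metric $\sup_te^{-Mt}\mathcal W_p(m_t,m_t')$ when $M$ is large, uniformly in $x$. So $m^x$ exists, is unique, and is continuous in $x$.

**Lemma 6.** *For all $x$ and all strategies $\beta$,*
$$|J_n(x;\beta,\hat\alpha)-J(x;\beta^\circ,\hat\mu)|\le\omega(e_n(x)), \tag{5}$$
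$$|J_n(x;\beta,\hat\alpha)-J(x;\beta^\circ,m^x)|\le\omega\big(C(r_n+n^{-1/p})\big). \tag{6}$$

*Proof.* Both flows have the form $m=\frac1n\lambda+(1-\frac1n)\nu[m]$, with $\lambda_t=\hat\mu_t$ or $\lambda_t=\delta_{(x,x)}$. The opponents' atoms in $\mathcal E_t(\boldsymbol\theta,m)$ are i.i.d. with law $\nu_t[m]$. By the convexity of $\mathcal W_p^p$,
$$\|\mathcal W_p(\mathcal E_t(\boldsymbol\theta,m),m_t)\|_p\le r_n+n^{-1/p}\,\|\mathcal W_p(\delta_{(x,Y_t(\theta_1,m))},\lambda_t)\|_p .$$
The last norm is at most $C(1+|x|)$ when $\lambda_t=\hat\mu_t$. It is at most $LT+\|W^1_t\|_p\le C$ when $\lambda_t=\delta_{(x,x)}$.

By (1), (2) and Minkowski's inequality, $\|X^1_T-Y_T(\theta_1,m)\|_p$ satisfies the same bounds as the left side above, up to a constant. Finally, $U(\mathcal L(Y_T(\theta_1,m)))=J(x;\beta^\circ,m)$, so (H2) concludes. ∎

*Proof of Theorem 1.* Taking $\beta=\hat\alpha$ in (5) gives the second bound in (a). For any $\beta$, (5) and the optimality of $\hat\alpha$ give $J_n(x;\beta,\hat\alpha)\le V(x)+\omega(e_n(x))$ a.e. This proves (a).

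For (b), let $\gamma^*$ be a decentralized $\epsilon$-best response for $K(x,\gamma)=J(x;\gamma,m^x)$. Let $\alpha=\hat\alpha$ when $|X_0|\le R$, and $\alpha=\gamma^*$ otherwise.

Suppose first that the opponents use $\hat\alpha$. For a.e. $|x|\le R$, the gain from deviating from $\alpha$ is at most $2\omega(e_n(x))$, by (a). For a.e. $|x|>R$, it is at most $2\omega(C(r_n+n^{-1/p}))+\epsilon$, by two applications of (6).

Now switch the opponents from $\hat\alpha$ to $\alpha$. By (4), every gain changes by at most $2\omega(C\pi(R)^{1/p})$. ∎

## 4. Proof of Theorem 2

We first find an approximate equilibrium of the $n$-player game restricted to decentralized strategies. We then show that observing the opponents is almost worthless. The idea of using concentration for such a step goes back to Kalai's work on large Bayesian games with finitely many types and actions [K].

The argument never compares the empirical measure with a limit. Only the fluctuations of the drift matter, which is why the dimension disappears from the exponent.

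### 4.1 Equilibria among decentralized strategies

**Proposition 7.** *Assume (H1), (H2), and that $U$ is quasi-concave. For every $n$ and $\epsilon_0>0$ there is a decentralized $\alpha$ such that, for every decentralized $\gamma$,*
$$J_n(x;\gamma,\alpha)\le J_n(x;\alpha,\alpha)+\epsilon_0\quad\text{for a.e. }x.$$

*Proof.* We use distributional strategies, as in [MW], and a standard partition-of-unity argument. Fix $R,\epsilon>0$.

*Step 1: compactness.* Let $\mathcal V$ be the compact metrizable space of measures on $[0,T]\times A$ whose first marginal is Lebesgue measure. Identify a control path $u$ with $dt\,\delta_{u_t}(da)$. The $n$-player system extends to inputs in $\Theta=\mathbb R^d\times C_0([0,T];\mathbb R^d)\times\mathcal V$, by integrating $b$ against the measure. Here $C_0$ denotes the continuous paths starting at $0$.

The solution is continuous on $\Theta^n$. To see this, let $\boldsymbol\theta^k\to\boldsymbol\theta$, and let $X$ be the solution for $\boldsymbol\theta$. The function $(s,a)\mapsto\mathbf 1_{s\le t}\,b(s,x_j,X^j_s,\mu_s(\boldsymbol\theta),a)$ can be approximated in $L^1([0,T];C(A))$ by continuous functions. Its integral against $u^k_j-u_j$ therefore tends to zero, uniformly in $t$ by equicontinuity. Gronwall's lemma gives $X^k\to X$.

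Let $\mathbf Q$ be the set of laws on $\Theta$ whose $(x,w)$-marginal is $\mu_0\otimes\text{Wiener}$. Let $\mathbf P$ be the set of laws on $\Theta$ with $|x|\le R$ a.s. and Wiener $w$-marginal. Both sets are weakly compact. Define $\Phi(P,Q)$ as $U$ evaluated at the law of $X^1_T$ under $P\otimes Q^{\otimes(n-1)}$.

This law is weakly continuous in $(P,Q)$. It is also $\mathcal W_p$-continuous, because $|X^1_T|\le R+LT+|w_1|_*$. Hence $\Phi$ is uniformly continuous on $\mathbf P\times\mathbf Q$. Fix a metric $\varrho$ for $\mathbf Q$, and choose $\delta>0$ such that
$$\varrho(Q,Q')<\delta\ \Longrightarrow\ \sup_{P\in\mathbf P}|\Phi(P,Q)-\Phi(P,Q')|\le\epsilon. \tag{7}$$

*Step 2: fixed point.* Let $Q_\alpha\in\mathbf Q$ be the law of the input generated by a decentralized $\alpha$. Choose $\alpha_1,\dots,\alpha_N$ such that the open $\delta$-balls about the $Q_{\alpha_k}$ cover all the $Q_\alpha$. Let $\gamma_k$ be a decentralized $\epsilon$-best response to $\alpha_k$.

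For $\lambda$ in the simplex of $\mathbb R^N$, let $\gamma_\lambda$ be the strategy that uses $\xi$ to draw $k$ with probability $\lambda_k$, together with a fresh uniform variable, and then plays $\gamma_k$. Then $Q_{\gamma_\lambda}=\sum_k\lambda_kQ_{\gamma_k}$. The functions
$$\phi_k(\lambda)=\big(\delta-\varrho(Q_{\gamma_\lambda},Q_{\alpha_k})\big)_+$$
are continuous and have a positive sum. By Brouwer's theorem there is a $\lambda$ with $\lambda_k=\phi_k(\lambda)/\sum_l\phi_l(\lambda)$ for all $k$. Put $\alpha^*=\gamma_\lambda$.

If $\lambda_k>0$, then (7) applies to $Q_{\alpha^*}$ and $Q_{\alpha_k}$. So for every decentralized $\gamma$ and a.e. $|x|\le R$,
$$J_n(x;\gamma_k,\alpha^*)\ge J_n(x;\gamma_k,\alpha_k)-\epsilon\ge J_n(x;\gamma,\alpha_k)-2\epsilon\ge J_n(x;\gamma,\alpha^*)-3\epsilon .$$
Moreover $\Lambda_n(x;\alpha^*,\alpha^*)=\sum_k\lambda_k\Lambda_n(x;\gamma_k,\alpha^*)$. By quasi-concavity, $\alpha^*$ is a decentralized $3\epsilon$-best response to itself on $\{|x|\le R\}$.

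*Step 3: tails.* Let $\alpha=\alpha^*$ on $\{|x|\le R\}$. Elsewhere, let $\alpha$ be a decentralized $\epsilon$-best response to $\alpha^*$. By (4), $\alpha$ satisfies the claim with error $3\epsilon+2\omega(C\pi(R)^{1/p})$. This is at most $\epsilon_0$ for small $\epsilon$ and large $R$. ∎

### 4.2 A maximal inequality under a moment condition

We use McDiarmid's inequality [M]. If $g$ is a function of independent variables, and changing the $j$-th variable changes $g$ by at most $c_j$, then
$$\mathbb P(\pm(g-\mathbb Eg)\ge t)\le\exp\Big(-2t^2\Big/\sum_jc_j^2\Big).$$

**Lemma 8.** *Let $p\le q\le2p$ and $N\le n$. Let $Z_1,\dots,Z_N,Z'_1,\dots,Z'_N$ be i.i.d. Suppose that the real measurable functions $f_1,\dots,f_K$ satisfy*
$$|f_k(z)-f_k(z')|^p\le\frac1n\sum_{j:\,z_j\ne z'_j}\big(h(z_j)+h(z_j')\big)^p$$
*for some measurable $h\ge0$. Then, with $\ell=\log(4K)$,*
$$\Big\|\max_k|f_k(Z)-f_k(Z')|\Big\|_q\le C_p\,\|h(Z_1)\|_q\,(\ell/n)^{\frac1p-\frac1q}.$$

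*Proof.* For $\sigma\in\{\pm1\}^N$, let $Z^\sigma_j=Z_j$ if $\sigma_j=1$, and $Z^\sigma_j=Z_j'$ otherwise. If $\sigma$ is uniform and independent of $(Z,Z')$, then $(Z^\sigma,Z^{-\sigma})$ has the law of $(Z,Z')$. Condition on $(Z,Z')$, and set
$$F_k(\sigma)=f_k(Z^\sigma),\qquad c_j=\frac{(h(Z_j)+h(Z_j'))^p}{n},\qquad s=\frac qp\in[1,2],\qquad \tau=\Big(\frac1\ell\sum_jc_j^s\Big)^{1/s}.$$
We may assume $\tau>0$. With $I=\{j:c_j\le\tau\}$,
$$\sum_{j\notin I}c_j\le\tau^{1-s}\sum_jc_j^s=\tau\ell,\qquad \sum_{j\in I}c_j^2\le\tau^{2-s}\sum_jc_j^s=\tau^2\ell .$$

For a set $S\subset\{\pm1\}^N$ of probability at least $\frac12$, let
$$g_S(\sigma)=\min_{\sigma'\in S}\sum_{j\in I}c_j\mathbf 1_{\sigma_j\ne\sigma_j'} .$$
Since $g_S=0$ on $S$, McDiarmid's lower tail bound gives $\mathbb E_\sigma g_S\le\tau\sqrt\ell\le\tau\ell$. The upper tail bound then gives $\mathbb P_\sigma(g_S>(1+v)\tau\ell)\le e^{-2v^2\ell}$ for $v>0$.

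Let $M_k$ be a median of $F_k$. For $S=\{F_k\le M_k\}$, the hypothesis yields $(F_k-M_k)_+^p\le\tau\ell+g_S$. The negative part is treated in the same way, with $S=\{F_k\ge M_k\}$. Hence, for $v\ge1$,
$$\mathbb P_\sigma\Big(\max_k|F_k-M_k|^p>(2+v)\tau\ell\Big)\le2Ke^{-2v^2\ell}\le e^{-v^2}.$$
Integrate this bound, and use it for both $\sigma$ and $-\sigma$:
$$\mathbb E_\sigma\max_k|F_k(\sigma)-F_k(-\sigma)|^q\le C(\tau\ell)^s=C\ell^{s-1}\sum_jc_j^s .$$
Finally, $\mathbb E\sum_jc_j^s\le2^qn^{1-s}\|h(Z_1)\|_q^q$ and $(s-1)/q=1/p-1/q$. ∎

### 4.3 The value of observing the opponents

**Proposition 9.** *Under the assumptions of Theorem 2, for every decentralized $\alpha$, every strategy $\beta$ and every $x\in\mathbb R^d$,*
$$\mathcal W_p\big(\Lambda_n(x;\beta,\alpha),\Lambda_n(x;\beta^\circ,\alpha)\big)\le C(\log n/n)^{\frac1p-\frac1q}.$$
*In the control-affine case, $\log n$ can be replaced by $1$.*

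*Proof.* Let $\theta_1,\dots,\theta_n$ be the inputs under $(\beta,\alpha)$, and let $u$ be the control of player 1. Let $\zeta_2',\dots,\zeta_n'$ be fresh independent data, and let $\theta_j'$ be the input that $\alpha$ generates from $\zeta_j'$.

Let $X$ be the state of player 1 for the inputs $(\theta_1,\theta_2,\dots,\theta_n)$, and $X'$ her state for $(\theta_1,\theta'_2,\dots,\theta'_n)$. The laws of $X_T$ and $X_T'$ are the two laws in the statement, because $\theta_1$ is independent of the $\theta_j'$.

Fix $a_*\in A$ and let $\theta^0=(x,0,a_*)$. Put
$$m=\mu(\theta^0,\theta_2,\dots,\theta_n),\qquad m'=\mu(\theta^0,\theta'_2,\dots,\theta'_n),\qquad Y=Y(\theta_1,m),\qquad Y'=Y(\theta_1,m').$$
The pair $(m,m')$ is independent of $W^1$. The inputs $\theta^0$ and $\theta_1$ have the same initial state, so (3) and (1) give
$$\|X_T-Y_T\|_p+\|X_T'-Y_T'\|_p\le Cn^{-1/p},$$
uniformly in $x$. By the first inequality in (1), it remains to bound $\|B_t\|_p$ uniformly in $t$, where
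$$B_t=|b(t,x,Y_t,m_t,u_t)-b(t,x,Y_t,m_t',u_t)| .$$

For fixed $(t,y,a)$, regard a coordinate of $b(t,x,y,m_t,a)$ as a function of $(\zeta_2,\dots,\zeta_n)$. Since $\alpha$ is decentralized, changing $\zeta_j$ changes only $\theta_j$. By (3), this function satisfies the hypothesis of Lemma 8 with $h(\zeta_j)=C(1+|X^j_0|+|W^j|_*)$, which lies in $L^q$.

*General case.* We have $Y_t=x+W^1_t+y$ for some $|y|\le LT$. By Hölder continuity, the set $\{|y|\le LT\}\times A$ has a net of at most $Cn^C$ points such that replacing $(y,u_t)$ by a nearest net point changes $B_t$ by at most $1/n$. Condition on $W^1$, and apply Lemma 8 to all net points and all $d$ coordinates. This gives
$$\|B_t\|_p\le\tfrac1n+C(\log n/n)^{\frac1p-\frac1q}.$$

*Affine case.* Here $B_t\le C\Delta_t(Y_t)$, where
$$\Delta_t(y)=\sum_{l=0}^{d'}|b_l(t,x,y,m_t)-b_l(t,x,y,m_t')|.$$
Lemma 8 with $K=1$ gives $\sup_y\|\Delta_t(y)\|_q\le Cn^{1/q-1/p}$.

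Let $\mathcal G=\sigma(\xi^1,\zeta_j,\zeta_j':j\ge2)$. Given $\mathcal G$, the function $\Delta_t$ is deterministic, and $Y-x$ is a Brownian motion with an adapted drift bounded by $L$. The corresponding Girsanov density and its inverse have moments of every order, bounded in terms of $L$ and $T$. Since $q>p$, Hölder's inequality gives
$$\mathbb E[\Delta_t(Y_t)^p\mid\mathcal G]\le C\,\mathbb E[\Delta_t(x+W^1_t)^q\mid\mathcal G]^{p/q}.$$
By Jensen's inequality and the independence of $W^1$ and $\mathcal G$,
$$\|B_t\|_p\le C\sup_y\|\Delta_t(y)\|_q\le Cn^{1/q-1/p}.\qquad∎$$

*Proof of Theorem 2.* Take $\alpha$ from Proposition 7 with $\epsilon_0=\epsilon$, and let $\rho_n$ be the bound in Proposition 9. For every $\beta$ and a.e. $x$,
$$J_n(x;\beta,\alpha)\le J_n(x;\beta^\circ,\alpha)+\omega(\rho_n)\le J_n(x;\alpha,\alpha)+\epsilon+\omega(\rho_n).\qquad∎$$

**Remark.** These strategies are approximate MFE. The proof of (5) uses only the consistency of $\hat\mu$ with $\hat\alpha$, so it applies to $\alpha$ and its McKean–Vlasov flow $m^\alpha$. For every decentralized $\gamma$ and a.e. $x$, it gives
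$$J(x;\gamma,m^\alpha)\le J(x;\alpha,m^\alpha)+\|D_n[\alpha]\|_\infty+2\omega(e_n(x)).$$

## 5. Proof of Theorem 3

For fixed data and actions, the map
$$\mathcal E(m)=\frac1n\sum_j\delta_{(X^j_0,\,F(X_0^j,\eta^j,m,a_j),\,a_j)}$$
is a $\mathcal W_p$-contraction with constant $(\frac1n\sum_jc(X_0^j,a_j,\eta^j)^p)^{1/p}<1$. So the empirical measure is well defined, and it is measurable as a limit of iterates.

Let player 1 start at $x$ and use any strategy $\beta$, while the others use $\hat\alpha$. Write $\mathcal E$ and $\mu$ for the corresponding map and its fixed point. Put
$$H_j=1+|X^j_0|+|\eta^j|,\qquad \bar H_n=\frac1n\sum_{j\ge2}H_j^p,\qquad c_j=c(X^j_0,\hat\alpha(X^j_0,\xi^j),\eta^j).$$
Choose $\kappa<1$ with $\kappa^p>\mathbb Ec_2^p$, and let
$$\Gamma_n=\Big\{\frac1n+\frac1n\sum_{j\ge2}c_j^p\le\kappa^p\Big\}.$$
This event does not depend on $x$ or $\beta$, and $\mathbb P(\Gamma_n)\to1$ by the law of large numbers. The averages $\bar H_n$ are uniformly integrable, so $\mathbb E[\bar H_n\mathbf 1_{\Gamma_n^c}]\to0$. On $\Gamma_n$ the map $\mathcal E$ is a $\kappa$-contraction, so
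$$\mathcal W_p(\mu,m)\le(1-\kappa)^{-1}\mathcal W_p(\mathcal E(m),m)\quad\text{for every }m. \tag{8}$$
Below, $o(1)$ is uniform in $x\in\mathbb R^d$ and in $\beta$.

**(a)** The opponents' atoms in $\mathcal E(\hat\mu)$ are i.i.d. with law $\hat\mu\in\mathcal P_p$. By the law of large numbers in $\mathcal W_p$ and the growth bound in (F),
$$\|\mathcal W_p(\mathcal E(\hat\mu),\hat\mu)\|_p\le o(1)+C(1+|x|)n^{-1/p}.$$
On $\Gamma_n$, use (8). Off $\Gamma_n$, use $\mathcal W_p(\mu,\hat\mu)^p\le C(H_1^p/n+\bar H_n)$. Together these give
$$\|X^1_1-F(x,\eta^1,\hat\mu,\beta)\|_p\le\|\mathcal W_p(\mu,\hat\mu)\|_p\le o(1)+C(1+|x|)n^{-1/p}.$$

The action $\beta$ is independent of $\eta^1$. By simulation, $F(x,\eta^1,\hat\mu,\beta)$ has the law produced in the mean field problem by a decentralized $\beta^\circ$. Part (a) now follows exactly as Theorem 1(a) followed from (5).

**(b)** For each player, use pasting to choose a $1/n$-best response, among all strategies, to opponents who use $\hat\alpha$. In the corrected profile, she uses this response if her initial state has norm greater than $R_n$, and $\hat\alpha$ otherwise. By (a), her corrected strategy is an $o(1)$-best response to opponents who use $\hat\alpha$, essentially uniformly on $\mathbb R^d$.

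It remains to show that correcting the opponents changes each of her rewards by $o(1)$. We do this for player 1; the argument is the same for the others.

Let $\mu'$ be the empirical measure when player 1 uses the same $\beta$ and the opponents use their corrected strategies. The atoms of $\mathcal E(\mu')$ and $\mu'$ differ only for opponents with $|X_0^j|>R_n$. By (8),
$$\mathbb E\big[\mathcal W_p(\mu,\mu')^p\mathbf 1_{\Gamma_n}\big]\le C\,\mathbb E\big[H_2^p\mathbf 1_{\{|X^2_0|>R_n\}}\big]=o(1).$$

Off $\Gamma_n$, compare $\mu$ and $\mu'$ atom by atom. Use the Lipschitz bound for player 1 and the growth bound for the others:
$$\mathcal W_p(\mu,\mu')^p\le\tfrac1n\mathcal W_p(\mu,\mu')^p+C\bar H_n .$$
Since $n\ge2$, this gives $\mathcal W_p(\mu,\mu')^p\le2C\bar H_n$, a bound that does not involve $x$.

Therefore $\|\mathcal W_p(\mu,\mu')\|_p=o(1)$. The two terminal states of player 1 differ by at most $\mathcal W_p(\mu,\mu')$, and (H2) concludes. ∎

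## 6. Proof of Theorem 4

In all the examples, $T=1$, $A=[-1,1]$ and
$$b(t,x,y,m,a)=a\,g(x,m^0)\,\mathbf e_1 .$$
Here $m^0$ is the first marginal of $m$, $\mathbf e_1$ is the first basis vector, and $g$ is Lipschitz with $|g|\le1$. The first coordinate of $X_0$ always lies in $2\pi\mathbb Z$.

In the $n$-player game, $m^0$ is the empirical measure $\iota^n$ of the initial states. A player's reward therefore does not depend on the other players' strategies.

For (a)–(c), take $U(\nu)=\int\sin(y_1)\,\nu(dy)$. Fix $X^1_0=x$, and let $Z$ be the first coordinate of $W^1_1$. For a control $\alpha$, put $\bar\alpha=\int_0^1\alpha_t\,dt$. The reward of player 1 is $\mathbb E\sin(Z+g\bar\alpha)$, where $g=g(x,\iota^n)$.

Let $\alpha$ be decentralized, and put $k_\alpha=\mathbb E[\bar\alpha\cos Z]\in[-1,1]$. Let $S\in[-1,1]$ be a random variable independent of $(\xi^1,W^1)$. Taylor's formula and a Gaussian computation give
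$$|\mathbb E\sin(Z+S\bar\alpha)-k_\alpha\mathbb ES|\le\tfrac12\mathbb ES^2,\qquad \mathbb E\sin(Z+|S|)=e^{-1/2}\,\mathbb E\sin|S|\ge\tfrac12\mathbb E|S|. \tag{9}$$
The deviation $\beta=\operatorname{sgn}g$ is admissible. So every decentralized strategy has, at $x$, a deviation gain of at least
$$\tfrac12\mathbb E|g|-|\mathbb Eg|-\tfrac12\mathbb Eg^2. \tag{10}$$

**(a)** Take $\mu_0=\big(\sum_{k\ge1}2^{-k}\delta_{2\pi k}\big)\otimes\mathrm{Unif}[0,1]^{d-1}$ and $g(x,\nu)=v(x)-G(\nu)$, where
$$v(x)=\tfrac12e^{-|x_1|},\qquad G(\nu)=\tfrac12\min\big(1,\mathcal W_p(\nu,\mu_0)\big).$$
Along any consistent flow, $G=0$. The MFE strategies are thus the optimal controls of a classical problem with drift $a\,v(x)\mathbf e_1$, and an optimal feedback exists.

Let $\hat\alpha$ be any of them. Comparing it with the zero control and using (9), we get $0\le k_{\hat\alpha}v+v^2/2$. So $k_{\hat\alpha}\ge-v/2$ for a.e. $x$.

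Write $G=G(\iota^n)\in[0,\frac12]$. In the $n$-player game, $\hat\alpha$ earns at most
$$v+\mathbb E\sin\big(Z-G\bar{\hat\alpha}\big)\le v-k_{\hat\alpha}\mathbb EG+\tfrac12\mathbb EG^2\le2v+\tfrac14\mathbb EG .$$
The constant control $-1$ earns at least $\frac12\mathbb EG-v$. Hence
$$D_n[\hat\alpha](x)\ge\tfrac14\mathbb EG-3v(x)\quad\text{for a.e. }x. \tag{11}$$

Let $x_1$ be the largest multiple of $2\pi$ with $x_1+\sqrt d\le cn^{1/p}$. The initial states with this first coordinate form a set of positive measure inside the ball of radius $cn^{1/p}$. The function $\varphi(y)=(y_1-x_1/2)_+$ is 1-Lipschitz, so
$$\mathcal W_p(\iota^n,\mu_0)\ge\|\varphi\|_{L^p(\iota^n)}-\|\varphi\|_{L^p(\mu_0)}\ge\tfrac12x_1n^{-1/p}-o(1)=\tfrac c2-o(1).$$
With (11), this proves the first claim.

Now let $d\ge2$. For small $c'>0$, any $n$ balls of radius $c'n^{-1/(d-1)}$ cover at most half of $[0,1]^{d-1}$. So $\mathcal W_p(\iota^n,\mu_0)\ge\frac12c'n^{-1/(d-1)}$ always. Applying (11) with $x_1=\frac32\log n+O(1)$, for which $v(x)=O(n^{-3/2})$, proves the second claim.

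**(b)** Let $d=1$. For $|s|\le\frac12$, put $\nu_s=(\frac12-s)\delta_{-2\pi}+(\frac12+s)\delta_{2\pi}$, and take $\mu_0=\nu_0$. Then $\mathcal W_p(\nu_s,\nu_{s'})=4\pi|s-s'|^{1/p}$, so the function $g(\nu_s)=\operatorname{sgn}(s)|s|^{1/p}$ is 1-Lipschitz. Extend it to $\mathcal P_p(\mathbb R)$ by McShane's theorem, and truncate it to $[-1,1]$.

Given $X^1_0$, we have $\iota^n=\nu_s$, where $\sqrt n\,s$ converges in law to $N(0,\frac14)$ and has bounded second moment. So $n^{1/(2p)}g$ is bounded in $L^2$ and converges in law to a nonzero symmetric variable. The quantity (10) is therefore $(c''+o(1))n^{-1/(2p)}$ with $c''>0$.

**(c)** Let $d=1$, $M=2\pi\lceil n^{1/q}\rceil$, and
$$\mu_0=\big(1-\tfrac1n\big)\delta_0+\tfrac1{2n}(\delta_{-M}+\delta_M).$$
The $q$-th moment of $\mu_0$ is at most $(4\pi)^q$. Let $g(\nu)$ be the truncation to $[-1,1]$ of $\|y_+\|_{L^p(\nu)}-\|y_-\|_{L^p(\nu)}$. This function is 2-Lipschitz.

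Take $x=0$. Let $N_\pm$ be the number of opponents at $\pm M$, and put $\lambda=Mn^{-1/p}$, which tends to zero. Then $g$ is the truncation of $\lambda(N_+^{1/p}-N_-^{1/p})$. We have:

- $\mathbb Eg=0$, by symmetry;
- $\mathbb Eg^2\le\lambda^2\,\mathbb E(N_++N_-)^2\le2\lambda^2$;
- $\mathbb E|g|\ge\lambda\,\mathbb P(N_++N_-=1)=\lambda(1-\frac1n)^{n-1}\ge\lambda/e$, once $\lambda\le1$.

So (10) is at least $\lambda/(2e)-\lambda^2$, which is of order $n^{1/q-1/p}$.

**(d)** Let $d=1$, take $\mu_0$ and $G$ as in (a), and put $g=G$. The mean field drift vanishes, so $\hat\alpha=0$ is an MFE for every $U$.

Let $\psi:\mathbb R\to[0,2]$ be continuous, equal to $0$ on $[-2,2]$ and to $2$ outside $(-3,3)$. Put $\ell_k=2^{e^k+2}$. Choose a continuous $\chi_k\ge0$, supported in $[\ell_k,\ell_k+1]$, with $\mathbb E\chi_k(Z)=\frac14$. Define
$$U(\nu)=\min\Big(1,\ \inf_{k\ge1}\int(\psi+\chi_k)(y-2\pi k)\,\nu(dy)\Big).$$

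This $U$ is concave and takes values in $[0,1]$. On each weakly open set $\{\nu:\nu((-M,M))>\frac12\}$, all integrals with $2\pi k\ge M+3$ are at least $1$. So $U$ is locally a finite minimum of weakly continuous functions, and it is continuous.

Take $k=\lceil\log n\rceil$ and $x=2\pi k$. The control $0$ earns at most $2\,\mathbb P(|Z|>2)+\frac14\le\frac12$. The control $1$ leads to the terminal state $x+Z+G$, and we claim that it earns $1$.

For an index $l\ne k$, the integral is at least $2\,\mathbb P(|Z|\le2)\ge1$. For the index $k$, note that $\iota^n$ misses one of the first $n+1$ atoms of $\mu_0$. Hence $G\ge2^{-n-1}\ge2/\ell_k$. Since $G$ is independent of $Z$,
$$\mathbb E\chi_k(Z+G)=\mathbb E\big[\chi_k(Z)e^{GZ-G^2/2}\big]\ge\tfrac14e^{2-1/8}\ge1 .$$
The deviation gain at $x$ is therefore at least $\frac12$.

**One period.** Take $\eta$ standard normal and $F(x,e,m,a)=x+(e+a\,g(x,m^0))\mathbf e_1$. For the functions $g$ of (a) and (d), condition (F) holds with $c=\frac12$. The computations are unchanged, with $Z=\eta^1$ and $\bar\alpha$ equal to the action. ∎

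## 7. Compatibility with the definitions of [DT]

**Equilibria.** In continuous time, [DT] define optimality on average over $X_0$ and among feedback controls $a(t,X_0,X_t)$. They assume that $U$ is bounded and that the sets $b(t,z,m,A)$ are convex. They convert the optimal feedback into a decentralized strategy through the strong solution of the state equation. Such an equilibrium is an MFE in our sense, for the following reason.

Let $\gamma$ be decentralized, and let $Z_t=(X_0,X_t)$ be the process it produces against $\hat\mu$. By the mimicking theorem [BS, Cor. 3.7], $Z$ has the same time marginals as a weak solution of the state equation with drift
$$\bar b(t,z)=\mathbb E[b(t,Z_t,\hat\mu_t,\gamma_t)\mid Z_t=z].$$
A version of this drift takes values in the compact convex set $b(t,z,\hat\mu_t,A)$. By measurable selection, it is generated by a Borel feedback. Since the drift is bounded, uniqueness in law holds, so this feedback reproduces $\mathcal L(X_0,X_T)$.

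If $\gamma$ beat $\hat\alpha$ on a set of initial states of positive measure, then using this feedback on that set would contradict optimality on average. In the one-period model, the same pasting argument applies directly to $\gamma$.

**Randomization.** The continuous-time model of [DT] has no variables $\xi^j$. They can be removed at arbitrarily small cost.

Fix $n$ and $h\in(0,T)$. Atomless standard probability spaces are isomorphic. So an a.e. invertible Borel map turns $W^j|_{[0,h]}$ into an independent pair consisting of a uniform variable $\tilde\xi^j$ and a Brownian path $\tilde W^j|_{[0,h]}$. Continue $\tilde W^j$ after time $h$ with the increments of $W^j$.

From time $h$ on, $(X^j_0,W^j)$ and $(X^j_0,\tilde\xi^j,\tilde W^j)$ carry the same information. Resetting a strategy to a constant on $[0,h]$ therefore transfers it from either game to the other, and preserves decentralization. By Gronwall's lemma, corresponding states differ by at most
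$$C\big(h+\max_j|W^j-\tilde W^j|_*\big).$$
This tends to zero in $L^p$ as $h\to0$, uniformly in the initial states and the strategies. By (H2), the cost can be absorbed into $\epsilon$ in Theorem 2. In Theorem 1(b), apply the construction to $\gamma^*$ alone. The deviations in Theorem 4 use no randomization.
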